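\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ar}{\mathcal E^{\to}}
\newcommand{\pp}{\mathbin{\hat\times}}
\newcommand{\sh}{^{\sharp}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\Hom}{Hom}

\title{Existence of stable path objects and structured weak equivalences
in algebraic model structures}
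\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swan constructed stable functorial very good path objects in an algebraic
model structure from three inputs: structured weak equivalences, a pullback
stable cofibration factorisation, and a stable functorial choice of path
objects. We show that on a locally presentable, locally cartesian closed
category the third input is redundant. We then construct the first two for a
class of model categories that includes all Cisinski model categories. For
localisations of simplicial presheaves, we show that the functorial Frobenius
condition can also be arranged if and only if the model structure is right
proper. Hence every presentable locally cartesian closed $\infty$-category is
presented by a homotopy-theoretic model of identity types in the sense of van
den Berg and Garner. Two counterexamples delimit these results.
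\end{abstract}

\section{Introduction}

Van den Berg and Garner \cite{vdBG} interpret identity types, with strict
computation and substitution rules, using two pieces of structure on an
algebraic weak factorisation system (awfs). These are a \emph{stable
functorial choice of very good path objects} and a \emph{functorial Frobenius
structure}. Together they form a \emph{homotopy-theoretic model of identity
types}. We ask which model categories carry this structure. Definitions are
recalled in Section~\ref{sec:uniform}.

\subsection*{Previous results}

Swan \cite{Sw} proved two existence theorems for the path objects. Both
concern a pre-algebraic model structure (pre-ams) $(L,R)\to(C,F^t)$ whose
cofibration--trivial fibration awfs $(C,F^t)$ is pullback stable.
\begin{itemize}
\item Theorem 4.13 of \cite{Sw} assumes in addition structured weak
equivalences and a stable functorial choice of path objects.
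\item Theorem 5.19 of \cite{Sw} assumes instead a monoidal interval satisfying
three functorial axioms.
\end{itemize}
Swan announces structured weak equivalences for BCH cubical sets, and reports
unpublished results of Sattler suggesting further examples. I know of no
general existence theorem for them. Bourke \cite{Bo} treats the different
question of when weak equivalences are algebras for a monad.

The most general source of complete models known to me is due to Gambino and
Larrea \cite{GL}, building on Gambino and Sattler \cite{GS}. They obtain both
structures on any Grothendieck topos with an interval with connections, for
the fibrations defined by open-box filling for that interval. Other
constructions use Moore paths \cite{vdBG,BF} or again an interval
\cite{Aw,AH}. The Frobenius condition is analysed further in \cite{WB}. These
constructions start from a given stable notion of path. They do not treat an
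arbitrary prescribed class of fibrations, such as that of a Bousfield
localisation.

\subsection*{New results}

Unless stated otherwise, ``awfs'' means an awfs cofibrantly generated by a
small category. The first theorem deletes the path object hypothesis from
\cite[Theorem 4.13]{Sw}. It uses no interval and keeps the given awfs.

\begin{main}\label{A}
Let $(L,R)\to(C,F^t)$ be a pre-ams on a locally presentable, locally cartesian
closed category, with $(C,F^t)$ pullback stable. If it has structured weak
equivalences, then $(L,R)$ has a stable functorial choice of very good path
objects.
\end{main}

The proof needs only a fragment $(\star)$ of functorial 3-for-2, which also
follows from the axioms of \cite[Theorem 5.19]{Sw}. On such categories it
therefore generalises both of Swan's existence theorems.

The second theorem constructs the remaining inputs. Its hypotheses involve no
algebraic structure. A \emph{Cisinski model category} is a Grothendieck topos
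with a combinatorial model structure whose cofibrations are the monomorphisms.

\begin{main}\label{B}
Let $\E$ be a combinatorial model category whose underlying category is
locally cartesian closed. Suppose that its cofibrations are closed under
pullback and cartesian pushout product. Then $\E$ underlies an algebraic model
structure with structured weak equivalences, with $(C,F^t)$ pullback stable,
and with a stable functorial choice of very good path objects. In particular,
this holds for every Cisinski model category.
\end{main}

The third theorem concerns the Frobenius structure. A Cisinski model structure
on a presheaf category is \emph{regular} if every presheaf is the homotopy
colimit of the canonical diagram of representables over it \cite[\S3.4]{Ci}.

\begin{main}\label{C}
Let $\E$ be a Cisinski model category that is either
\begin{enumerate}
\item[(a)] a left Bousfield localisation of the injective model structure on
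simplicial presheaves on a small simplicial category, or
\item[(b)] a regular model structure on a presheaf category.
\end{enumerate}
Then the algebraic model structure in Theorem~\ref{B} can be chosen
functorially Frobenius if and only if $\E$ is right proper.
\end{main}

By work of Cisinski, Shulman and Gepner--Kock \cite[\S7]{GK}, every presentable
locally cartesian closed $\infty$-category has a right proper presentation of
type (a). This gives the following.

\begin{corollary}
Every presentable locally cartesian closed $\infty$-category, in particular
every Grothendieck $\infty$-topos, is presented by an algebraic model structure
with structured weak equivalences that is a homotopy-theoretic model of
identity types.
\end{corollary}

These model categories were already known to interpret type theory through the
coherence theorem of Lumsdaine and Warren \cite{LW}. What is new is the
algebraic structure on the model category itself.

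\begin{main}\label{D}
\leavevmode
\begin{enumerate}
\item[(1)] The awfs on simplicial sets generated by the set of horn inclusions
is part of an algebraic model structure with $(C,F^t)$ pullback stable. It has
no stable functorial choice of very good path objects.
\item[(2)] There is a right proper Cisinski model structure on a presheaf
category such that no awfs for its trivial cofibrations and fibrations,
cofibrantly generated or not, is functorially Frobenius.
\end{enumerate}
\end{main}

By (1), ordinary 3-for-2 does not suffice in Theorem~\ref{A}, and the awfs in
Theorem~\ref{B} cannot be prescribed in advance. By (2), Theorem~\ref{C} does
not extend to all Cisinski model categories.

The arguments are classical and use local presentability, which Swan's
theorems do not require. I do not know whether the pushout product hypothesis
in Theorem~\ref{B} can be dropped.

\section{Uniform maps}\label{sec:uniform}

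Throughout, $\E$ is locally presentable and locally cartesian closed, and
$\pp$ is the cartesian pushout product. We use freely that comma categories,
inserters and equifiers of accessible functors are accessible
\cite[Chapter 2]{AR}.

A \emph{diagram} is a functor $v\colon\A\to\Ar$, equivalently an arrow of
$\E^\A$. The category $\A$ may be large, in which case $\E^\A$ lives in a
larger universe. A \emph{restriction} of $v$ is its composite with any functor
$\B\to\A$. We call $v$ \emph{small} if $\A$ is small, and \emph{accessible} if
both $\A$ and $v$ are accessible.

An awfs $(L,R)$ acts pointwise on $\E^\A$ and gives a weak factorisation
system there \cite{Ri,Sw}. We call its left and right maps \emph{uniform
$L$-maps} and \emph{uniform $R$-maps}. They are the diagrams that lift to
coalgebras for the copointed endofunctor $L$, respectively to algebras for the
pointed endofunctor $R$. Both classes are preserved by restriction.

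For diagrams $v$ on $\J$ and $g$ on $\A$, write $v\pitchfork g$ if one can
choose fillers for all squares $v(j)\to g(a)$, naturally in $j$ and $a$.
Equivalently, any restrictions of $v$ and $g$ to a common index category have
the ordinary lifting property: the comma category $v\dn g$ carries the
universal such lifting problem. Thus uniform $L$-maps and uniform $R$-maps
determine each other through $\pitchfork$.

Let $v^\pitchfork$ be the category of arrows equipped with natural fillers
against $v$. If $v$ is accessible, then for suitable $\lambda$ it is unchanged
on restricting $v$ to the $\lambda$-presentable objects, since natural fillers
extend uniquely along $\lambda$-filtered colimits.

Garner's small object argument (\cite{Ga}, \cite[Proposition 16]{BG}) therefore
gives the following. Every small or accessible diagram $u$ \emph{generates} an
awfs $(L,R)$ whose functors are accessible and whose category of monad
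algebras is $u^\pitchfork$. A lift of $u$ to the comonad coalgebras of another
awfs induces a morphism from $(L,R)$ to that awfs.

\begin{lemma}\label{tools}
Let $(L,R)$ be generated by $u$.
\begin{enumerate}
\item[(a)] A diagram $g$ is a uniform $R$-map if and only if $u\pitchfork g$,
if and only if $g$ lifts to monad algebras.
\item[(b)] Constant diagrams of left or right maps are uniform. The colimit of
a small uniform $L$-map is a left map. The limit of a small uniform $R$-map is
a right map.
\item[(c)] Let $n$ be an arrow of $\E$. If $n\pp u$ is a uniform left map for
a second awfs, then so is $n\pp v$ for every uniform $L$-map $v$.
\item[(d)] An accessible diagram is a uniform $L$-map if all its small
restrictions are.
\item[(e)] Suppose that $\E$ is a model category, that the values of $u$
include a generating set of trivial cofibrations, and that the colimit of
every small restriction of $u$ is a trivial cofibration. Then the right maps
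of $(L,R)$ are exactly the fibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The diagram $u$ lifts naturally against free algebras, so it is a uniform
$L$-map. Hence $u\pitchfork g$ for every uniform $R$-map $g$. This says that
$g$ lifts to $u^\pitchfork$, and monad algebras are pointed algebras.

(b) Use a constant (co)algebra structure for the first claim. The others follow
by adjunction.

(c) Let $g$ be a uniform right map for the second awfs. By (a), the pullback
exponential of $g$ by $n$ is a uniform $R$-map. So $(n\pp v)\pitchfork g$.

(d) Restrict to the $\lambda$-presentable objects, as above.

(e) Right maps are clearly fibrations. For the converse we may assume that $u$
is small. A $u^\pitchfork$-structure on a fibration $g$ is then a single filler
against the colimit of $u\dn g\to\Ar$, which is a trivial cofibration.
\end{proof}

We now state the definitions of \cite{Sw} in this language. A \emph{pre-ams}
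is a morphism of awfs's $(L,R)\to(C,F^t)$; Swan writes $(C^t,F)$ for $(L,R)$.
It is an \emph{algebraic model structure} if the underlying weak factorisation
systems form a model structure. We call the uniform $L$-, $R$-, $C$- and
$F^t$-maps \emph{uniform trivial cofibrations, fibrations, cofibrations} and
\emph{trivial fibrations}, respectively.

The awfs $(C,F^t)$ is \emph{pullback stable} if $F^t\colon\Ar\to\Ar$ sends
pullback squares to pullback squares. Uniform cofibrations are then closed
under pullback in $\E^\A$: pull back the section of $F^tm$ that witnesses that
$m$ is a uniform cofibration.

\emph{Structured weak equivalences} \cite[Definition 4.3]{Sw} consist of a
faithful functor $U\colon\W\to\Ar$ and functors witnessing the model category
axioms. Call a diagram a \emph{uniform weak equivalence} if it lifts along $U$.
Swan's functors exist if and only if the following hold for every $\A$:
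\begin{enumerate}
\item[(W1)] uniform weak equivalences satisfy 3-for-2;
\item[(W2)] a uniform cofibration or uniform fibration is uniformly trivial if
and only if it is a uniform weak equivalence.
\end{enumerate}
In one direction, apply the functors to diagrams. In the other, take $\A$ to be
the domain of the required functor. Lemma~\ref{tools}(a) lets us pass between
pointed and monad algebras.

A \emph{functorial choice of very good path objects} \cite[Definition 3.1]{Sw}
is a factorisation of the diagonal $X\to X\times_YX$, where $f\colon X\to Y$ is
the tautological diagram on the category of $R$-algebras, as a uniform trivial
cofibration followed by a uniform fibration. It is \emph{stable} if the second
factor sends algebra morphisms that are pullback squares to pullback squares.

Finally, $(L,R)$ is \emph{functorially Frobenius} if, in every $\E^\A$, uniform
$L$-maps are closed under pullback along diagrams of $R$-algebras.

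\section{Stable path objects: proof of Theorem \ref{A}}

Conditions (W1) and (W2) imply the following, which is all that we shall use.
\begin{itemize}
\item[$(\star)$] Let $i$ be a uniform cofibration and $q$ a uniform fibration
such that $qi$ is a uniform trivial fibration. Then $i$ is uniformly trivial if
and only if $q$ is.
\end{itemize}

For $f\colon X\to Y$ put $V=X\times_YX$, and let $X\to Nf\to V$ be the
$(L,R)$-factorisation of the diagonal. This is functorial but need not be
stable. We replace it by a cofree stable version, in the spirit of the right
adjoint splitting of a Grothendieck fibration.

Let $f$ be a diagram on $\A$. Let $\E\dn Y$ be the comma category of pairs
$(a,\,d\colon D\to Y(a))$. For $\Gamma\to Y$ in $\E^\A$, define a functor on
$\E\dn Y$ by
\[
\Gamma\sh(a,d)=D\times_{Y(a)}\Gamma(a).
\]
The operation $(-)\sh$ is a restriction followed by a base change. It therefore
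preserves colimits, pullbacks, uniform fibrations and uniform trivial
fibrations. By pullback stability it also preserves uniform cofibrations.

As a functor from objects over $Y$ to objects over $Y\sh$, it is fully
faithful. Indeed, a map over $Y\sh$ is determined by its components at the
objects $(a,1_{Y(a)})$, by naturality along $(a,d)\to(a,1_{Y(a)})$, and these
components form a map over $Y$.

\begin{lemma}\label{cofree}
There are a functor $P\colon\Ar\to\E$ and a natural map
$p_f\colon Pf\to X\times_YX$ with the following properties.
\begin{enumerate}
\item[(i)] A pullback square $f\to f'$ induces a pullback square
$p_f\to p_{f'}$.
\item[(ii)] For every diagram $f$ and every $\Gamma\to V$ there is a bijection,
natural in $\Gamma$,
\[
\Hom_V(\Gamma,Pf)\cong\Hom_{V\sh}\bigl(\Gamma\sh,N(f\sh)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\colon\Gamma\to V$, and let $y\colon\Gamma\to Y$ be the induced map. A
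\emph{path family} over $v$ is a family of maps
\[
k_{a,\sigma}\colon D\to N(f\sh)(a,y\sigma),\qquad
(a,\,\sigma\colon D\to\Gamma(a))\in\E\dn\Gamma,
\]
natural in $(a,\sigma)$ and lying over
$\langle1,v\sigma\rangle\colon D\to V\sh(a,y\sigma)$.

Composition with $y$ is a functor $\E\dn\Gamma\to\E\dn Y$. It has the right
adjoint
$(a,d)\mapsto(a,\,\mathrm{pr}_2\colon\Gamma\sh(a,d)\to\Gamma(a))$.
Taking mates gives a bijection, natural in $\Gamma$, between path families $k$
and maps $h\colon\Gamma\sh\to N(f\sh)$ over $V\sh$. Explicitly,
\begin{equation}\label{mates}
k_{a,\sigma}=h_{a,y\sigma}\circ\langle1,\sigma\rangle,\qquad
h_{a,d}=N(f\sh)(1_a,\mathrm{pr}_1)\circ k_{a,\mathrm{pr}_2}.
\end{equation}

First let $\A=1$. The functor $d\mapsto\Gamma\sh(d)$ preserves colimits, so $h$
is determined by its components on a small dense subcategory of $\E/Y$. Hence
the path families over $v$ form a set. Since $\Gamma\mapsto\Gamma\sh$ preserves
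colimits, the resulting presheaf on $\E/V$ sends colimits to limits. As $\E/V$
is locally presentable, this presheaf is representable. Let $p_f\colon Pf\to V$
represent it.

Let $f\to f'$ be a square with bottom edge $b\colon Y\to Y'$. It induces maps
$(y\sigma)^*f\to(by\sigma)^*f'$ over $D$. Applying $N$ to them carries path
families for $f$ to path families for $f'$. By the Yoneda lemma this defines
$P$ on morphisms, functorially. If the square is a pullback, these maps are
isomorphisms. Path families over $v$ then correspond bijectively to path
families over $\Gamma\to V\to V'$, which proves (i).

Now let $\A$ be arbitrary. A collection of maps $\Gamma(a)\to Pf(a)$ over
$V(a)$ is a family $k_{a,\sigma}$ that is natural in $\sigma$ for each fixed
$a$. By the definition of $P$ on morphisms, the collection is natural in $a$
exactly when $k$ is natural for the morphisms
$(\alpha,1_D)\colon(a,\sigma)\to(a',\Gamma(\alpha)\sigma)$. These two kinds of
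morphism generate $\E\dn\Gamma$. So \eqref{mates} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $f$ be the tautological diagram of $R$-algebras. We omit the word
``uniform''. Put $p=p_f$ and $e=\pi_0p\colon Pf\to X$. By
Lemma~\ref{cofree}(ii), the map $X\sh\to N(f\sh)$ transposes to a map
$r\colon X\to Pf$ such that $pr$ is the diagonal.

\emph{Step 1: $e$ is a trivial fibration.} The composite
$q\colon N(f\sh)\to V\sh\to X\sh$ is a fibration. It has a section that is a
trivial cofibration, so it is trivial by $(\star)$.

Let $m\colon A\to B$ be a cofibration, and let $s\colon A\to Pf$ and
$t\colon B\to X$ satisfy $es=tm$. Transposing $s$ gives a lifting problem of
the cofibration $m\sh$ against $q$. Choose a solution
$h\colon B\sh\to N(f\sh)$. Since $(-)\sh$ is fully faithful, the composite
$B\sh\to N(f\sh)\to V\sh$ is $v\sh$ for a unique $v\colon B\to V$, and we have
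$vm=ps$ and $\pi_0v=t$. So $h$ transposes to a map $B\to Pf$ over $V$, which
solves the original problem.

\emph{Step 2: $p$ is a fibration.} Factor $p=p'i$, with $i\colon Pf\to P'$ a
trivial cofibration and $p'$ a fibration. Put $e'=\pi_0p'$. Since $e'i=e$,
Step 1 and $(\star)$ show that $e'$ is a trivial fibration.

Now $i\sh$ is a cofibration, while $(e')\sh$ and $(e')\sh i\sh=e\sh$ are
trivial fibrations. By $(\star)$, $i\sh$ is a trivial cofibration, so it lifts
against $N(f\sh)\to V\sh$. By Lemma~\ref{cofree}(ii), the identity of $Pf$
therefore extends along $i$ to a map $P'\to Pf$ over $V$. Thus $p$ is a retract
of $p'$.

\emph{Step 3.} We finish as Swan does. Factor $r=F^tr\circ Cr$. The map
$e\circ F^tr$ is a trivial fibration with section $Cr$, so $Cr$ is a trivial
cofibration by $(\star)$. The map $p\circ F^tr$ is a fibration.

A pullback square $f\to f'$ induces pullback squares between the diagonals and,
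by Lemma~\ref{cofree}(i), from $p_f$ to $p_{f'}$. So $r_f\to r_{f'}$ is a
pullback square, and hence so is $F^tr_f\to F^tr_{f'}$. Pasting shows that the
factorisation $(Cr,\;p\circ F^tr)$ is stable.
\end{proof}

\begin{remark}
The interval axioms of \cite[\S5.2]{Sw} also imply $(\star)$. Lift $i$ against
$qi$ to get $\rho$ with $\rho i=1$ and $qi\rho=q$. If either $q$ or $i$ is
trivial, then $i\mathbin{\hat\otimes}[\delta_0,\delta_1]$ lifts against $q$, by
Axiom 5.5 or 5.7 respectively. This gives a fibrewise homotopy from $i\rho$ to
the identity that is constant on the domain of $i$. Then $i$ is trivial by
\cite[Lemma 5.18]{Sw}. To lift a cofibration $m$ against $q$, compose the top
edge with $\rho$ and lift against $qi$. Then correct the result along the
homotopy by lifting $m\mathbin{\hat\otimes}\delta_0$ against $q$ (Axiom 5.6).
Since the axioms are functorial, this argument applies in every $\E^\A$.
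\end{remark}

\section{Structured weak equivalences: proof of Theorem \ref{B}}

Let $\E$ be as in Theorem~\ref{B}. Fix generating sets $M$ of cofibrations and
$J$ of trivial cofibrations.

\subsection{The cofibrations}

Let $(C,F^t)$ be generated by the accessible diagram
\[
c\colon\coprod_{m\in M}\E/\cod m\longrightarrow\Ar,\qquad
\sigma\longmapsto\sigma^*m.
\]
This is generation with respect to the codomain fibration, and the stability
argument below follows Swan \cite{Sw2}.

\begin{lemma}\label{cof}
The awfs $(C,F^t)$ is pullback stable, and its left maps are the cofibrations
of $\E$. For each cofibration $n$ of $\E$, the functor $n\pp-$ preserves uniform
cofibrations.
\end{lemma}

\begin{proof}
Let $g\colon X\to Y$, and let $m\colon A\to B$ be in $M$. The category of
lifting problems $\sigma^*m\to g$ has a terminal object. For it, the domain of
$\sigma$ is the exponential $(B\times X)^{A\times Y}$ in $\E/(B\times Y)$. So a
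$c^\pitchfork$-structure on $g$ is a filler for this one problem, for each
$m\in M$. Pullbacks of $m$ are cofibrations, so such a structure exists exactly
when $g$ is a trivial fibration.

Let $Tg\in\E/Y$ be obtained from $X$ by pushing out along the coproduct of these
terminal problems. Then $c^\pitchfork$ is the category of algebras for the
accessible pointed endofunctor $T$. The free algebra $F^tg$ is built by Kelly's
transfinite construction \cite{Ke}, using only $T$ and connected colimits in
$\E/Y$. Base change preserves local exponentials, finite limits and colimits.
It therefore commutes with $T$ and with every stage of the construction. This
proves stability.

Finally, $n\pp\sigma^*m$ is, naturally in $\sigma$, a pullback of the constant
cofibration $n\pp m$. So $n\pp c$ is a uniform cofibration, and
Lemma~\ref{tools}(c) applies.
\end{proof}

\subsection{A first approximation to the fibrations}

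Choose factorisations
\[
0\xrightarrow{\ \iota\ }Q\longrightarrow1,\qquad
1+1\xrightarrow{\ \partial=[\delta_0,\delta_1]\ }I\longrightarrow1
\]
into a cofibration and a trivial fibration. Take $Q=1$ if $1$ is cofibrant. For
every $X\in\E^\A$, the projections $Q\times X\to X$ and $I\times X\to X$ are
uniform trivial fibrations, and $Q\times X$ is uniformly cofibrant.

\begin{definition}
Let $(L_1,R_1)$ be an awfs whose right maps are the fibrations of $\E$. Call the
uniform $L_1$-maps \emph{anodyne}. We say that $(L_1,R_1)$ is \emph{cylindrical}
if the following hold in every $\E^\A$.
\begin{enumerate}
\item[(N0)] Anodyne maps are uniform cofibrations.
\item[(N1)] If $j$ is anodyne, so are $\partial\pp j$ and
$\iota\pp j=Q\times j$.
\item[(N2)] If $m$ is a uniform cofibration with uniformly cofibrant domain,
then $\delta_0\pp m$ and $\delta_1\pp m$ are anodyne.
\end{enumerate}
\end{definition}

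Put $\gamma_\epsilon=\delta_\epsilon\times Q$ for $\epsilon=0,1$. This is a
cofibration, being the composite $Q\to Q+Q\to I\times Q$. Let $(L_0,R_0)$ be
generated by the disjoint union
\[
u_0=J\ \sqcup\ (\gamma_0\pp c)\ \sqcup\ (\gamma_1\pp c),
\]
where $J$ is regarded as a discrete diagram.

\begin{lemma}\label{first}
The awfs $(L_0,R_0)$ is cylindrical.
\end{lemma}

\begin{proof}
We first work in $\E$. Let $j$ be a trivial cofibration. By 3-for-2, $Q\times j$
and $I\times j$ are weak equivalences. The latter is a pushout of $j+j$ followed
by $\partial\pp j$. Hence $\iota\pp j$ and $\partial\pp j$ are trivial
cofibrations.

Each map $\gamma_\epsilon\times A$ is a cofibration and a section of a trivial
fibration, so it is a trivial cofibration. For a cofibration $m\colon A\to B$,
the map $\gamma_\epsilon\times B$ is a pushout of $\gamma_\epsilon\times A$
followed by $\gamma_\epsilon\pp m$. Hence $\gamma_\epsilon\pp m$ is a trivial
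cofibration.

By Lemma~\ref{tools}(b), the colimit of a small restriction of $u_0$ is a
coproduct of members of $J$ and maps $\gamma_\epsilon\pp m$ with $m$ a
cofibration. So the right maps of $(L_0,R_0)$ are the fibrations, by
Lemma~\ref{tools}(e).

The diagram $u_0$ is a uniform cofibration by Lemma~\ref{cof}. This gives (N0),
by Lemma~\ref{tools}(c) with $n=(0\to1)$. Lemma~\ref{tools}(c) also shows that
$\gamma_\epsilon\pp m=\delta_\epsilon\pp(Q\times m)$ is anodyne for every
uniform cofibration $m\colon A\to B$. If $A$ is uniformly cofibrant, there is a
map $B\to Q$, so $m$ is a retract of $Q\times m$. This gives (N2).

For (N1) it suffices to show that $n\pp u_0$ is anodyne for
$n\in\{\partial,\iota\}$. On the discrete part $J$, this follows from the first
paragraph. On the other parts, use
$n\pp(\gamma_\epsilon\pp c)\cong\gamma_\epsilon\pp(n\pp c)$ and
Lemma~\ref{cof}.
\end{proof}

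\subsection{Saturation}

The next proposition, with Lemmas~\ref{cof} and~\ref{first} and
Theorem~\ref{A}, proves Theorem~\ref{B}.

\begin{proposition}\label{sat}
Let $(L_1,R_1)$ be cylindrical. Then $\E$ underlies an algebraic model structure
$(L,R)\to(C,F^t)$ with structured weak equivalences in which all anodyne maps
are uniform trivial cofibrations. If $1$ is cofibrant, then every uniform
$R_1$-map $X\to Y$ for which $Y\to1$ is a uniform $R_1$-map is a uniform
fibration.
\end{proposition}

\begin{proof}
Steps 1 and 2 adapt homotopy arguments of Cisinski \cite[\S1.3]{Ci}; see also
\cite{Ol}. We give them in full because the weak factorisation systems on
$\E^\A$ need not be generated by sets. Steps 3 and 4 produce one awfs that works
for all $\A$ at once.

We work in $\E^\A$ and omit ``uniform''. A \emph{naive fibration} is a uniform
$R_1$-map. An object $Z$ is \emph{naively fibrant} if $Z\to1$ is a naive
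fibration.

\medskip
\emph{Step 1: weak equivalences.} Let $A$ be cofibrant and $Z$ naively fibrant.
For maps $A\to Z$, write $x\sim y$ if there is a homotopy $I\times A\to Z$ from
$x$ to $y$. Extension along the anodyne map $\delta_0\pp(\partial\times A)$
shows that $x\sim y$, $x\sim x'$ and $y\sim y'$ imply $x'\sim y'$. Since $\sim$
is reflexive, it is an equivalence relation. Write $[A,Z]$ for the quotient.

Let $W$ be the class of maps $X\to Y$ such that
$[Q\times Y,Z]\to[Q\times X,Z]$ is bijective for every naively fibrant $Z$. It
satisfies 3-for-2.

An anodyne map $j$ between cofibrant objects induces bijections on $[-,Z]$, by
extension along $j$ and $\partial\pp j$. A trivial fibration $q\colon X\to Y$
between cofibrant objects is a homotopy equivalence: it has a section $s$, and
lifting $\partial\times X$ against $q$ gives a homotopy from $sq$ to $1$. It
follows, using (N1), that $W$ contains all anodyne maps and all trivial
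fibrations. It also follows that $Q$ can be omitted from the definition of $W$
for maps between cofibrant objects.

\medskip
\emph{Step 2: a lifting criterion.} Let $m\colon A\to B$ be a cofibration with
$A$ cofibrant. Use $(L_1,R_1)$ to obtain an anodyne map $j\colon B\to B'$ with
$B'$ naively fibrant. Use it again to factor $jm=pi$, with $i\colon A\to A'$
anodyne and $p\colon A'\to B'$ a naive fibration. We call
$(i,j)\colon m\to p$ the \emph{test square} of $m$. We claim that the following
are equivalent:
\begin{enumerate}
\item[(i)] $m\in W$;
\item[(ii)] the test square has a filler;
\item[(iii)] $m$ lifts against every naive fibration with naively fibrant
codomain.
\end{enumerate}

Assume (i). Then $p\in W$, and $A'$ and $B'$ are cofibrant and naively fibrant.
By the Yoneda lemma, $p$ has a homotopy inverse $t$. Lifting a homotopy
$pt\sim1$ through $p$ gives a section $s\sim t$ of $p$. Choose a homotopy $k$
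from $1$ to $sp$.

We now lift $\delta_1\pp(\partial\times A')$ against $p$. Write $(\xi,\eta)$
for the coordinates of $I\times I$. Prescribe $k(\xi)$ on $\eta=0$, $spk(\xi)$
on $\eta=1$, and $sp$ on $\xi=1$, all over the base map $pk(\xi)$. The face
$\xi=0$ of the lift is a homotopy $h$ from $1$ to $sp$ such that $ph$ is
constant.

Next lift $\delta_1\pp m$ against $p$. Prescribe $h\circ(I\times i)$ on
$I\times A$ and $sj$ on $\{1\}\times B$, over the constant homotopy at $j$. The
restriction of the lift to $\{0\}\times B$ fills the test square. So (ii) holds.

Assume (ii), with filler $l$. Let $(x,y)\colon m\to g$ be a lifting problem as
in (iii). Extend $y$ along $j$ to a map $y'$. Choose a filler $d$ for the square
$(x,y'p)\colon i\to g$. Then $dl$ solves the problem.

Finally, (iii) implies (i) by lifting against $Z\to1$ and against
$Z^I\to Z\times Z$. The latter is a naive fibration by (N1).

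\medskip
\emph{Step 3: classifying $W$.} By Step 1, a map $f$ is in $W$ if and only if
$Q\times Cf$ is. Let $\W$ be the category of pairs $(f,l)$, where $f\in\Ar$ and
$l$ fills the test square of $Q\times Cf$. Its morphisms are the morphisms of
$\Ar$ that commute with the fillers. The test square is an accessible functor of
$f$, and $\W$ is built by an inserter and two equifiers. So the faithful
forgetful functor $U\colon\W\to\Ar$ is an accessible diagram.

Test squares in $\E^\A$ are computed pointwise. By Step 2, \emph{a diagram is in
$W$ if and only if it lifts along $U$}. In particular, $W$ is preserved by
restriction.

\medskip
\emph{Step 4: the awfs.} Let $(L,R)$ be generated by $CU\colon\W\to\Ar$. This
diagram consists of cofree $C$-coalgebras, so there is a morphism
$(L,R)\to(C,F^t)$. We claim that the uniform $L$-maps are exactly the
cofibrations in $W$.

If $m$ is a cofibration in $W$, then $Cm$ is a restriction of $CU$, and $m$ is a
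retract of $Cm$. So $m$ is a uniform $L$-map.

Conversely, let $m$ be a uniform $L$-map, hence a cofibration. Let $g$ be a
naive fibration with naively fibrant codomain. Applying Step 2 to restrictions
of $Q\times CU$ and $g$ gives $(Q\times CU)\pitchfork g$. Thus $g^Q$ is a uniform
$R$-map, and $Q\times m$ lifts against $g$. By Step 2 again, $Q\times m\in W$.
So $m\in W$, which proves the claim.

Trivial fibrations are uniform $R$-maps and lie in $W$. Conversely, let $g$ be a
uniform $R$-map in $W$. Then $Cg$ is a cofibration in $W$, so it lifts against
$g$. Hence $g$ is a retract of $F^tg$. This establishes (W1) and (W2).

For $\A=1$, the naively fibrant objects are the fibrant objects of $\E$, and
$I\times A$ is a good cylinder on $A$. So $[Q\times X,Z]$ is the hom-set in the
homotopy category, and $W$ is the given class of weak equivalences. The
underlying model structure is therefore the given one.

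If $1$ is cofibrant, every object of $\E^\A$ is cofibrant by pullback stability.
The last assertion of the proposition is then (i)$\Rightarrow$(iii) of Step 2.
\end{proof}

\section{The Frobenius condition: proof of Theorem \ref{C}}

We want to add to $u_0$ its pullbacks along algebraic fibrations. By
Lemma~\ref{tools}(e), this requires control of strict \emph{colimits} of such
pullbacks. However, fibrations are only well behaved under \emph{limits}. The
next lemma passes from one to the other. It uses Dror Farjoun's idea of
resolving a diagram by its orbits \cite{DF}.

\begin{lemma}\label{orbit}
Let $\E$ be as in Theorem~\ref{C}, and let $v\colon X\to X'$ be a diagram on a
small category $\B$. Suppose that the limit of every restriction of $v$ to a
small connected category is a weak equivalence. Then $\colim v$ is a weak
equivalence.
\end{lemma}

\begin{proof}
Let $\cC$ be the category on which the presheaves are defined. Let $x$ range
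over the pairs $(b,n)$, with $b\in\cC$ and $n\ge0$, in case (a), and over the
objects of $\cC$ in case (b). Evaluation at $x$ is a functor
$\E\to\mathbf{Set}$ preserving limits and colimits. Write
$X_x\colon\B\to\mathbf{Set}$ for the evaluation of $X$.

An \emph{orbit} is a functor $O\colon\B\to\mathbf{Set}$ whose colimit is a
point; equivalently, its category of elements is connected. Each $X_x$ is the
coproduct of the orbits $O_z$ given by its fibres over the elements
$z\in\colim X_x$. Let $\cO$ be the small full subcategory of $\mathbf{Set}^\B$
on all orbits arising in this way from $X$ or $X'$.

For $O\in\cO$, let $X^O\in\E$ be the limit of $X$ over the category of elements
of $O$, so that $(X^O)_x=\Hom(O,X_x)$. By hypothesis, $X^O\to(X')^O$ is a weak
equivalence. A map $O\to X_x$ determines an element of $\colim X_x$, so we have
a cocone
\begin{equation}\label{cocone}
(X^O\longrightarrow\colim X)_{O\in\cO^{\mathrm{op}}},
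\end{equation}
and a compatible one for $X'$. It suffices to show that both are homotopy
colimit cocones. We treat $X$; the argument for $X'$ is the same.

The homotopy colimit of the discrete spaces $(X^O)_x$ is the classifying space
of $\cO\dn X_x$. This category is the disjoint union of the categories
$\cO\dn O_z$, each of which has a terminal object. Thus \eqref{cocone} is a
homotopy colimit cocone of spaces at every $x$.

In case (a), homotopy colimits for the injective model structure are computed at
each $b\in\cC$ by the Bousfield--Kan formula. This is the diagonal of a
bisimplicial set whose $n$th row is the homotopy colimit at $x=(b,n)$. Diagonals
preserve rowwise weak equivalences, so \eqref{cocone} is a homotopy colimit for
the injective structure. It remains one in any left Bousfield localisation.

In case (b), let $\ell\colon\E\to\E_\infty$ be the $\infty$-categorical
localisation. Let $\Lambda$ be the colimit-preserving functor from presheaves of
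spaces on $\cC$ to $\E_\infty$ that agrees with $\ell$ on representables.
Regularity says that the canonical map $\Lambda Z\to\ell Z$ is an equivalence
for every presheaf of sets $Z$. We have shown that \eqref{cocone} is a colimit
of presheaves of spaces. Now apply $\Lambda$.
\end{proof}

We also need a standard reduction, due to Bousfield \cite[\S9]{Bou}.

\begin{lemma}\label{proper}
A model structure is right proper if weak equivalences are preserved by pullback
along fibrations with fibrant codomain.
\end{lemma}

\begin{proof}
Let $f\colon X\to Y$ be a fibration and $w\colon Z\to Y$ a weak equivalence.
Choose a fibrant replacement $k\colon Y\to Y'$. Factor $kf$ as a weak
equivalence $X\to X'$ followed by a fibration. By hypothesis, $k^*X'\to X'$ and
$w^*k^*X'\to X'$ are weak equivalences. Hence so are $X\to k^*X'$ and
$w^*k^*X'\to k^*X'$. The former is a map between fibrations over $Y$, so
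$w^*X\to w^*k^*X'$ is a weak equivalence by Ken Brown's lemma. By 3-for-2, so is
$w^*X\to X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The Frobenius condition implies right properness, since every weak equivalence
is a trivial cofibration followed by a trivial fibration.

Conversely, suppose that $\E$ is right proper. Here $Q=1$. Let $\J_0$ be the
index category of $u_0$. Let $\J_1$ be the category of pairs $(k,f)$, where
$k\in\J_0$ and $f$ is an $R_0$-algebra with codomain $\cod u_0(k)$. Put
\[
u_1(k,f)=f^*u_0(k).
\]
This diagram is accessible. It is a uniform cofibration by pullback stability.
Taking $f$ to be an identity exhibits $u_0$ as a restriction of it. Let
$(L_1,R_1)$ be generated by $u_1$.

\medskip
\emph{Step 1: the right maps of $(L_1,R_1)$ are the fibrations.} Consider a
restriction $b\mapsto f_b^*u_0(k_b)$ of $u_1$ to a small connected category.
Then $u_0(k_b)$ is either constant at a member of $J$, or has the form
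$\delta_\epsilon\pp\sigma_b^*m$ for fixed $\epsilon$ and $m$. In the second case
it is the pullback of $\delta_\epsilon\pp m$ along $I\times\sigma_b$. Since
$I\times-$ preserves connected limits, its limit is
$\delta_\epsilon\pp(\lim\sigma_b)^*m$. In both cases $\lim u_0(k_b)$ is a
trivial cofibration.

The map $\lim f_b$ is a fibration by Lemma~\ref{tools}(b). Limits commute with
pullbacks, so $\lim f_b^*u_0(k_b)$ is a weak equivalence by right properness.

By Lemma~\ref{orbit}, the colimit of any small restriction of $u_1$ is a weak
equivalence. It is a cofibration by Lemma~\ref{tools}(b). So
Lemma~\ref{tools}(e) applies.

\medskip
\emph{Step 2: in every $\E^\A$, the pullback of a uniform $L_1$-map
$j\colon A\to Y$ along a uniform $R_0$-map $f\colon X\to Y$ is a uniform
$L_1$-map.} If $j$ is a restriction of $u_1$, then so is $f^*j$, up to
isomorphism. This is because uniform $R_0$-maps compose and lift to
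$R_0$-algebras.

Next let $j$ be arbitrary and $\A$ small. We use the usual pushforward argument,
as in \cite{GS}. The category $\E^\A$ is a topos, so $f^*$ has a right adjoint
$f_*$. Let $g$ be a uniform $R_1$-map with codomain $X$. We show that
$u_1\pitchfork f_*g$.

On the comma category of triples $(k,a,\,y\colon\cod u_1(k)\to Y(a))$, let
$w(k,a,y)$ be the pullback of $u_1(k)$ along $y^*f(a)$. By the first case, $w$
is a uniform $L_1$-map. Fix natural fillers witnessing $w\pitchfork g$.

By the Yoneda lemma, a lifting problem $u_1(k)\to(f_*g)(a)$ with bottom edge $y$
is a lifting problem from the copower $\A(a,-)\cdot u_1(k)$ to $f_*g$. It
transposes to a compatible family of problems
\[
w\bigl(k,a',Y(\alpha)y\bigr)\longrightarrow g(a'),\qquad
\alpha\colon a\to a'.
\]
The chosen fillers solve these compatibly. The resulting solutions are natural
in $k$ and $a$, because the chosen fillers are natural. So $f_*g$ is a uniform
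$R_1$-map. Hence $j$ lifts against $f_*g$, and $f^*j$ lifts against $g$ over
$X$. Taking $g=R_1(f^*j)$ proves the claim for small $\A$.

For general $\A$, the pair $(j,f)$ is a restriction of the universal such pair.
The latter is indexed by the accessible category of cospans with a copointed
$L_1$-coalgebra structure on one leg and an $R_0$-algebra structure on the
other. Lemma~\ref{tools}(d) reduces this case to the small one.

\medskip
\emph{Step 3: $(L_1,R_1)$ is cylindrical.} Condition (N0) holds because $u_1$ is
a uniform cofibration. Condition (N2) is inherited from $(L_0,R_0)$. For
$n\in\{\partial,\iota\}$, the map $n\pp f^*u_0(k)$ is naturally the pullback of
$n\pp u_0(k)$ along $\cod n\times f$. So $n\pp u_1$ is a uniform $L_1$-map, by
Lemma~\ref{first} and Step 2. Lemma~\ref{tools}(c) now gives (N1).

\medskip
\emph{Step 4.} Apply Proposition~\ref{sat} to $(L_1,R_1)$ to obtain $(L,R)$. By
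Theorem~\ref{A}, it satisfies the conclusions of Theorem~\ref{B}. We show that
the resulting model structure on each $\E^\A$ is right proper.

Let $f\colon X\to Y$ be a uniform fibration with $Y$ uniformly fibrant, and let
$w\colon Z\to Y$ be a uniform weak equivalence. Both $f$ and $Y\to1$ are uniform
$R_1$-maps, and so $f$ is a uniform $R_0$-map. Factor $w=R_1w\circ L_1w$. By
Proposition~\ref{sat}, $R_1w$ is a uniform fibration, and it is trivial by
3-for-2. Its pullback along $f$ is therefore a uniform trivial fibration. The
pullback of $L_1w$ is anodyne by Step 2. So $f^*w$ is a uniform weak
equivalence, and Lemma~\ref{proper} gives right properness.

Uniform cofibrations are also stable under pullback. Hence $(L,R)$ is
functorially Frobenius.
\end{proof}

\section{Counterexamples: proof of Theorem \ref{D}}

\subsection{Chosen horn fillers}

Let $(L,R)$ be generated by the discrete set of horn inclusions, and let
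$(C,F^t)$ be as in Lemma~\ref{cof}, with the horn inclusions included in $M$.
Each horn inclusion is then a $C$-coalgebra. So we have an algebraic model
structure $(L,R)\to(C,F^t)$ with $(C,F^t)$ pullback stable.

\begin{lemma}\label{nondeg}
Let $v\colon A\to B$ be a uniform $L$-map. The transition maps of $B$ send
nondegenerate simplices outside $A$ to nondegenerate simplices.
\end{lemma}

\begin{proof}
Apply Quillen's small object argument pointwise, obtaining
$A=A_0\subseteq A_1\subseteq\dots\subseteq A_\omega\to B$. Each stage attaches
one simplex for every horn lifting problem. A transition map sends the simplex
attached for a problem, by the identity, to the simplex attached at the same
stage for the image problem.

Transition maps therefore preserve the least stage at which a simplex appears.
They also send nondegenerate simplices outside $A$ to nondegenerate simplices.
Fill each horn of $A_\omega$ at the first available stage. This choice is
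natural, so $A_\omega\to B$ is a uniform $R$-map. Hence $B$ is a retract of
$A_\omega$ under $A$, and it inherits the stated property.
\end{proof}

Suppose that a stable functorial choice of very good path objects exists. Let
$X$ be a Kan complex, with chosen fillers, that has an edge between distinct
vertices $x_0$ and $x_1$. Let $X\to P\to X\times X$ be the chosen path object of
$X\to\Delta^0$. By path lifting, $P$ has a vertex $z$ over $(x_0,x_1)$.

Give $X\times\Delta^1\to\Delta^1$ the algebra structure pulled back from
$X\to\Delta^0$. By stability its path object is $P\times\Delta^1$, and the
transition map to $P$ is the projection. The edge $\{z\}\times\Delta^1$ is
nondegenerate and lies outside $X\times\Delta^1$, but its image in $P$ is
degenerate. This contradicts Lemma~\ref{nondeg} and proves
Theorem~\ref{D}(1).\qed

\subsection{Right properness without functorial Frobenius}

Let $G=\mathbb Z/2$. Let $\E$ be the category of spans of simplicial sets
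$X=(X_a\leftarrow X_t\to X_b)$ with a $G$-action on $X_t$ for which both maps
are invariant. This is a presheaf category. Put
\[
\Phi X=(X_a\leftarrow X_t^G\to X_b),
\]
and let $hX$ be the double mapping cylinder of $\Phi X$. Call $f$ a weak
equivalence if $hf$ is one.

\medskip
\emph{The model structure.} The functor $h$ preserves monomorphisms, pushouts
along monomorphisms, and filtered colimits. So the weak equivalences form an
accessible class, closed under retracts and 3-for-2, and the monic ones are
closed under pushout and transfinite composition.

The three components of $\Phi$ have left adjoints
\[
F_aK=(K\leftarrow\emptyset\to\emptyset),\quad
F_tK=(K\leftarrow K\to K),\quad
F_bK=(\emptyset\leftarrow\emptyset\to K),
\]
with trivial actions. These preserve monomorphisms. So if $f$ has the right
lifting property against all monomorphisms, then $\Phi f$ is an objectwise
trivial fibration, and $f$ is a weak equivalence. These are the hypotheses of
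Smith's theorem \cite[Theorem 1.7 and Propositions 1.15, 1.18]{Be}, which gives
a Cisinski model structure with these weak equivalences.

\medskip
\emph{Right properness.} The three left adjoints also preserve weak
equivalences, so $\Phi$ sends fibrations to objectwise Kan fibrations. The
inclusion
\[
(\Delta^n\leftarrow\partial\Delta^n\to\partial\Delta^n)
\longrightarrow F_t\Delta^n
\]
is a trivial cofibration. Hence $X_t^G\to X_a$ is a trivial fibration when $X$
is fibrant, and by symmetry so is $X_t^G\to X_b$. For fibrant $X$, each
component of $\Phi X$ therefore maps to $hX$ by a weak equivalence.

Let $X\to Y$ be a fibration with $Y$ fibrant, and let $Z\to Y$ be any map. The
functor $\Phi$ preserves pullbacks. So each component of $\Phi(Z\times_YX)$ is
the homotopy pullback of the corresponding component of $\Phi Z$ along
$hX\to hY$. Homotopy pushouts of spaces are stable under homotopy pullback, so
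\[
h(Z\times_YX)\simeq hZ\times^h_{hY}hX.
\]
By Lemma~\ref{proper}, $\E$ is right proper.

\medskip
\emph{The obstruction.} Suppose that $(L,R)$ is a functorially Frobenius awfs
for the trivial cofibrations and fibrations. We use only Lemma~\ref{tools}(b),
whose proof does not need cofibrant generation.

Let $Z=(1\leftarrow G\to1)$, with the free action on $G$. Then $hZ$ consists of
two points. The group $H=\operatorname{Aut}(Z)\cong\mathbb Z/2$ acts trivially
on $hZ$, and $Z/H=1$.

Factor $Z\to1$ by $(L,R)$ as $Z\to X\to1$. By functoriality, this is a uniform
trivial cofibration followed by a diagram of $R$-algebras, indexed by the
one-object category $H$. Taking colimits shows that $1=Z/H\to X/H$ is a weak
equivalence. So $h(X/H)$ is weakly contractible.

On the other hand, $X_a\to hX\leftarrow hZ$ are $H$-equivariant weak
equivalences. Thus $X_a$ has two components, each preserved by $H$. Hence
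$X_a/H$ has two components.

The map $F_a\Delta^0\to1$ is a trivial cofibration, so it is uniform as a
constant diagram. By the Frobenius condition, its pullback $F_a(X_a)\to X$ is a
uniform trivial cofibration. Its colimit $F_a(X_a/H)\to X/H$ is then a weak
equivalence. This gives $X_a/H\simeq h(X/H)\simeq1$, a contradiction.
Theorem~\ref{D}(2) follows.\qed

\end{document}
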